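# Strong uniqueness for locally integrable systems of vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the locally integrable systems of vector fields, in any dimension, whose one-sided solutions must vanish when the logarithm of the boundary value is not integrable. The solutions need not be bounded, and the estimates for the logarithm are sharp. A global version is proved for hypo-analytic structures and is shown to fail for general locally integrable ones.

## Introduction

Let
$$L=\frac{\partial}{\partial t}+a(x,t)\frac{\partial}{\partial x}$$
be a smooth complex vector field near the origin of $\mathbb R^2$, and suppose that
$$Lu=0\ \text{ for } t>0,\qquad \int_{-\delta}^{\delta}\ln|u(x,0)|\,dx=-\infty\ \text{ for all small }\delta>0. \tag{0.1}$$
Must $u$ vanish near the origin? It must if it is a holomorphic function of the Nevanlinna class ([Du]). For general $L$ it need not, even when $u(x,0)\equiv0$, by an example of Cohen [C]. Berhanu and Hounie [BH3] settled the question for bounded $u$ and locally integrable $L$. The answer is affirmative exactly when the origin is a limit of elliptic points lying on the integral curve of $\operatorname{Re}L$ that issues from it into $t>0$. Their proof represents $u$ by a holomorphic function on a plane domain and is tied to two variables.

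Further planar results are the Riesz type uniqueness theorem of [BH2] and the work in [Co] and [CH] on equations with lower order terms. In higher dimensions, Jöricke [J] considered continuous CR functions defined on a full neighborhood of a point $p$. Such a function vanishes on the orbit of $p$ if, on a generic submanifold through $p$, it is bounded by $h(|z-p|)$ with $h$ increasing and $\int_0\ln h=-\infty$.

Here we answer the question for all locally integrable systems, with any number of variables and equations, on half spaces and on wedges. Strong uniqueness holds if and only if the wedge is *minimal* at the origin (Theorem 1.2). In the plane this is the condition of [BH3]. Boundedness is dropped: $u$ may be any distribution solution whose boundary value is a measure, or any continuous solution of Nevanlinna type. We obtain an optimal bound for the integral of $|\ln|u||$ over small balls of the edge, and a one-sided form of Jöricke's condition. When minimality fails, we construct smooth solutions that vanish, to any prescribed exponential order, exactly on the obstructing submanifold.

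For hypo-analytic structures, minimality can be weakened to openness of a global orbit (Theorem 5.1). Thus, for a planar field with a first integral on the whole domain, one elliptic point anywhere on the integral curve is enough. We show that this is false if first integrals exist only locally. We also show that the theorem of [BH3] fails for $Lu=cu$ with $L$ real analytic and $c$ smooth, and for nonintegrable fields of finite type.

The analytic discs used below come from Tumanov's work on wedge extension [Tu1], [Tu2]. Section 2 adapts his theory of the defect, as presented in [BRT], to our setting; see also Marson [Ma] for hypo-analytic structures. For CR functions continuous up to the edge, qualitative uniqueness statements can be deduced from these extension theorems by Pinchuk's method [P]. Section 5 is modeled on the theorem of Merker [Me] and Jöricke [J] on globally minimal CR submanifolds of $\mathbb C^N$.

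The main theorem is stated in Section 1 and proved in Sections 2 to 4. Section 5 contains the global theorem and Section 6 the examples. Two lemmas of a standard nature are proved in the Appendix.

## 1. A uniqueness criterion for locally integrable systems

Let $x\in\mathbb R^m$, $t\in\mathbb R^n$, and let
$$L_j=\frac{\partial}{\partial t_j}+\sum_{k=1}^m a_{kj}(x,t)\frac{\partial}{\partial x_k}=X_j+iY_j,\qquad 1\le j\le n,$$
be smooth vector fields near the origin. We assume local integrability: there is a smooth map $Z=(Z_1,\dots,Z_m)$ with $L_jZ=0$ and $\det Z_x\ne0$. Thus $Z_t=-Z_xa$. After a complex affine change of $Z$, we take $\operatorname{Re}Z$ as the new variable $x$ and obtain
$$Z=x+i\varphi(x,t),\qquad \varphi(0)=0,\quad \varphi_x(0)=0,\quad \|\varphi_x\|<\tfrac14\ \text{ on } V. \tag{1.1}$$
Here $\varphi$ is real and $V$ is any small product of balls centered at the origin.

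Fix a nonempty open convex cone $\Gamma\subset\mathbb R^n$ and a linear subspace $\Lambda$ with $\Gamma+\Lambda=\Gamma$. Put
$$W=\{t\in\Gamma\},\qquad \Sigma=\{t\in\Lambda\},\qquad d=\dim\Sigma .$$
If $\Gamma$ is a half space and $\Lambda=\partial\Gamma$, then $W$ is one side of a noncharacteristic hypersurface. If $\Lambda=\{0\}$, it is a wedge with maximally real edge. The two-sided case $\Gamma=\mathbb R^n$ is allowed. Balls $B(q,r)$ are taken in $\Sigma$, and $\ln^\pm=\max(\pm\ln,0)$.

A *solution* is a distribution $u$ on $V\cap W$ with $L_ju=0$ for all $j$. It is automatically a smooth function of $t$ with values in distributions in $x$ ([T, Chapter I]). We say that $u$ has a *boundary value* if $t\mapsto u(\cdot,t)$ extends continuously to $t\in\Gamma\cup\Lambda$. The values for $t\in\Lambda$ then define a distribution $bu$ on $V\cap\Sigma$. We set $T=\Gamma\cup\Lambda$ if $u$ has a boundary value and $T=\Gamma$ otherwise.

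We need the following form of the Baouendi–Treves approximation theorem. Its proof is recalled in the Appendix.

**Lemma 1.1.** *There is an open neighborhood $Q\subset V$ of the origin with the following property. For every solution $u$ there are entire functions $u_s$ on $\mathbb C^m$, $0<s\le1$, with $\partial_su_s=\sum_k\partial_{z_k}^2u_s$, such that:*

*(a) on each compact subset of $Q\cap\{t\in T\}$ we have $|u_s\circ Z|\le Cs^{-N}$ for some $C$ and $N$;*

*(b) in $Q$, $u_s\circ Z(\cdot,t)\to u(\cdot,t)$ as distributions when $s\to0$, locally uniformly in $t\in T$; if $u$ is continuous, the convergence is locally uniform on $Q\cap W$;*

*(c) if $bu$ is a measure, the functions $u_s\circ Z|_\Sigma$ are bounded in $L^1_{\rm loc}(Q\cap\Sigma)$, and they converge to $bu$ in $L^1_{\rm loc}$ on any open subset where $bu$ is a locally integrable function.*

*Moreover, if $bu=0$ then $u=0$ on $Q\cap W$.*

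The heat equation will be combined with a consequence of Taylor's formula at $s=1$. For a smooth function $g$ on $(0,1]$,
$$|g^{(j)}(s)|\le As^{-N}\ \ (0\le j\le N+2)\quad\Longrightarrow\quad |g|+|g'|\le C_NA. \tag{1.2}$$
In particular, such a $g$ has a limit at $s=0$.

Call a smooth submanifold $S$ *invariant* if all $X_j,Y_j$ are tangent to it at every point of $S\cap\overline W$. We say that $W$ is *minimal at the origin* if no invariant submanifold of positive codimension passes through the origin.

When $m=n=1$ and $\Gamma=(0,\infty)$, such a submanifold is, for $t\ge0$, an integral curve of $X$ without elliptic points. Minimality is then the hypothesis of [BH3, Theorem 1.2]. Bounded solutions have bounded boundary values ([BH3, Lemma 1.1]), so that theorem is contained in the next one.

**Theorem 1.2.** *Suppose that $W$ is minimal at the origin. Then for every sufficiently small neighborhood $V'$ of the origin, the following holds for all solutions $u$ on $V\cap W$ that do not vanish identically on $V'\cap W$.*

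*(1) If $u$ has a boundary value which is a measure, then $bu$ and $\ln|bu|$ are integrable functions on $V'\cap\Sigma$. More precisely, there are $C,r_0>0$, depending on $u$, such that for all $q\in V'\cap\Sigma$,*
$$\int_{B(q,r)}\big|\ln|bu|\big|\le Cr^{d-1},\qquad 0<r\le r_0, \tag{1.3}$$
$$\int_0^{r_0}\ln^-\Big(\operatorname*{ess\,sup}_{B(q,r)}|bu|\Big)\,dr<\infty. \tag{1.4}$$

*(2) If $u$ is continuous and $\int\ln^+|u(x,t)|\,dx$ is uniformly bounded over the slices $t=\mathrm{const}$ of $V\cap W$, then $\int\big|\ln|u(x,t)|\big|\,dx$ is uniformly bounded over the slices of $V'\cap W$. In particular, any almost everywhere limit of a sequence $u(\cdot,t_k)$, $t_k\to0$, has integrable logarithm on $V'\cap\{t=0\}$.*

*Conversely, let $S$ be an invariant submanifold of positive codimension through the origin. For every $N$ there is a smooth function $u$ near the origin which is a solution in $W$, has zero set $S$, and satisfies*
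$$|u|\le\exp\big(-\operatorname{dist}(\cdot,S)^{-N}\big).$$
*For $N\ge\operatorname{codim}S$, the integral of $\ln|bu|$ over every small neighborhood of the origin in $\Sigma$ is $-\infty$. There is also a solution whose boundary value is a nonzero singular measure.*

For continuous solutions, the absolute continuity of $bu$ is the subject of [BH1], [BH2] and [BH4].

## 2. Analytic discs and invariant submanifolds

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A smooth function on $\mathbb T$ is *extendible* if it is the boundary value of a bounded holomorphic function of $\omega=\theta+i\eta$, $\eta>0$. We use the same letter for the extension. Let $\mathcal H$ be the conjugation operator,
$$\mathcal Hf(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}\cot\frac{\theta-\phi}2\,f(\phi)\,d\phi .$$
Then $h$ is extendible if and only if $\operatorname{Re}h+\mathcal H\operatorname{Im}h$ is constant.

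A *disc* is a smooth map $D=(x,t):\mathbb T\to V$ such that $A=Z\circ D$ is extendible. We call $t(\theta)$ its *control*. Let $\mathcal L(D)$ be the space of smooth real row vectors $\ell(\theta)$ for which $\ell\,(Z_x\circ D)^{-1}$ is extendible. If $(\dot x,\dot t)$ is the derivative at $D$ of a smooth family of discs, then $\dot A=Z_x(\dot x-a\dot t)$. Hence
$$h=\ell\,(\dot x-a\dot t)\ \text{ is extendible for every }\ell\in\mathcal L(D). \tag{2.1}$$

The next two lemmas use only the bound $\|\varphi_x\|<1/4$ near $D(\mathbb T)$. The first is proved in the Appendix.

**Lemma 2.1.** *Let $D=(x,t)$ be a disc.*

*(a) For each $\theta$, the map $\ell\mapsto\ell(\theta)$ is an isomorphism of $\mathcal L(D)$ onto $\mathbb R^m$.*

*(b) Let $t_v$ be a smooth finite dimensional family of controls with $t_0=t$. Then $D$ belongs to a smooth family of discs $(x_{y,v},t_v)$ with $x_{y,v}(0)=y$, defined for $(y,v)$ near $(x(0),0)$. For fixed $\theta$ and $v$, the map $y\mapsto x_{y,v}(\theta)$ is a local diffeomorphism.*

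For an open set $J\subset\mathbb T$ put
$$\mathcal N(D,J)=\{\ell\in\mathcal L(D):\ \ell\operatorname{Im}a(D)=0\text{ on }J\}.$$
The *rank of $D$ on $J$* is $m-\dim\mathcal N(D,J)$.

**Lemma 2.2.** *Let $D$ have rank $\nu$ on $J$. In the families below, $x(0)$ is kept fixed.*

*(a) There are $\tau_1,\dots,\tau_\nu\in C_c^\infty(J\setminus\{0,\pi\};\mathbb R^n)$ such that, for the discs with controls $t+\sum v_i\tau_i$, the map $v\mapsto x'(0)$ has rank $\nu$ at $v=0$.*

*(b) There is another such choice of $\tau_i$ with the following property. Let $\beta$ be smooth and real, with $\beta(0)=0$ and $\beta(\pi)=1$. Let $D_{v,\sigma}$ be the discs with controls $t+\sum v_i\tau_i+\beta\sigma$, where $v\in\mathbb R^\nu$ and $\sigma\in\mathbb R^n$ are small. Then $(v,\sigma)\mapsto D_{v,\sigma}(\pi)$ parametrizes a submanifold $S$ of codimension $m-\nu$. All $X_j,Y_j$ are tangent to $S$ at $D_{v,\sigma}(\pi)$ whenever $D_{v,\sigma}$ has rank at most $\nu$ on $J'=J\cup\{\beta\neq0\}$.*

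*Proof.* Take $\dot t=\tau$ supported in $J\setminus\{0,\pi\}$ and $\dot x(0)=0$. In (2.1) we have $h(0)=0$ and $\operatorname{Im}h=-k$, where $k=\ell(\operatorname{Im}a)\tau$. So $\operatorname{Re}h=\mathcal Hk-\mathcal Hk(0)$, which gives
$$\ell(0)\dot x'(0)=-\frac1{4\pi}\int_{\mathbb T}\frac{k(\phi)\,d\phi}{\sin^2(\phi/2)},\qquad \ell(\pi)\dot x(\pi)=\frac1\pi\int_{\mathbb T}\frac{k(\phi)\,d\phi}{\sin\phi}.$$
Either integral vanishes for all $\tau$ exactly when $\ell\in\mathcal N(D,J)$. By Lemma 2.1(a), both $\tau\mapsto\dot x'(0)$ and $\tau\mapsto\dot x(\pi)$ have rank $\nu$. This proves (a), and it lets us choose the $\tau_i$ in (b) so that $(v,\sigma)\mapsto D_{v,\sigma}(\pi)$ is an immersion.

Now let $\ell\in\mathcal N(D_{v,\sigma},J')$ and differentiate the family in any direction of $(v,\sigma)$. Since $\dot t=0$ off $J'$, the function $h$ in (2.1) is real. Also $h(0)=0$, so $h\equiv0$. Thus the tangent space of $S$ at $D_{v,\sigma}(\pi)$ lies in
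$$R=\{(\dot x,\dot t):\ \ell(\pi)(\dot x-(\operatorname{Re}a)\dot t)=0\ \text{ for all }\ell\in\mathcal N(D_{v,\sigma},J')\}.$$
If the rank is at most $\nu$, then $\dim R\le n+\nu=\dim S$, so the two spaces coincide. Clearly $X_j\in R$, and $Y_j\in R$ because $\pi\in J'$. ∎

Call a disc *admissible* if it lies in $Q$, satisfies $D(0)=0$, and has a control which vanishes near $\theta=0$ and takes its values in $\Gamma\cup\{0\}$. Its *rank* is its rank on $J=\{\theta:t(\theta)\in\Gamma\}$. The constant disc is admissible.

**Lemma 2.3.** *Let $\nu$ be the largest rank of an admissible disc. There is an invariant submanifold $S$ through the origin, of codimension $m-\nu$, such that every point of $S\cap W$ equals $D(\pi)$ for some admissible disc $D$.*

*Proof.* Take an admissible disc of rank $\nu$ and replace $\theta$ by $2\theta$. By Lemma 2.1(a), the space $\mathcal L$ of the new disc consists of the functions $\ell(2\theta)$, so the rank is still $\nu$. Now $D(\pi)=0$, and the control vanishes on a short arc about $\pi$.

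Apply Lemma 2.2(b) with $\beta\ge0$ supported in that arc. The $t$-coordinate of $D_{v,\sigma}(\pi)$ is $\sigma$. For small $v$ and small $\sigma\in\Gamma$, the disc $D_{v,\sigma}$ is admissible and its control lies in $\Gamma$ exactly on $J'$. Its rank on $J'$ is therefore at most $\nu$. So $X_j,Y_j$ are tangent to $S$ on $S\cap W$, and by continuity on $S\cap\overline W$. ∎

Let $u$ be a solution with a boundary value. A *family of rank $\nu$ for $u$* is a smooth family of extendible maps $A_{q,v}:\mathbb T\to\mathbb C^m$, with $q=(y,\sigma)\in\Sigma$ and $v\in\mathbb R^\nu$ near $0$, such that:

* **(F1)** for $\theta$ in a fixed neighborhood of $0$, $A_{q,v}(\theta)=Z(x_{q,v}(\theta),\sigma)$, with $x_{q,v}(0)=y$;
* **(F2)** the map $v\mapsto\xi(q,v)=x'_{q,v}(0)$ has rank $\nu$;
* **(F3)** $|u_s(A_{q,v}(\omega))|\le Cs^{-N}$ for all $q,v$ and all $\omega$ with $\eta\ge0$.

An admissible disc of rank $\nu$ produces such a family, the same one for every $u$. Indeed, take the $\tau_i$ from Lemma 2.2(a), and let $D_{q,v}$ be the disc with
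$$x(0)=y\quad\text{and control}\quad t+\sigma+\textstyle\sum v_i\tau_i. \tag{2.2}$$
For small parameters these discs lie in a compact subset of $Q\cap\{t\in T\}$. Lemma 1.1(a) and the maximum principle then give (F3).

## 3. Integrability of the logarithm

We begin with an estimate in one variable. Put $\Delta_\delta=\{|\omega|<\delta,\ \eta>0\}$, where $\delta<1$.

**Lemma 3.1.** *Let $h$ be holomorphic on $\Delta_\delta$ and continuous on its closure. Suppose that $|h|\le C_1\eta^{-K}$ and $|h(i\eta_0)|\ge c_1>0$, where $0<2\eta_0<\delta$. Then for $0<r<\eta_0/2$,*
$$\int_{-r}^r\ln^-|h|\,d\theta\le C+C\int_{-2r}^{2r}\ln^+|h|\,d\theta,$$
*with $C$ depending only on $C_1,K,c_1,\eta_0$.*

*Proof.* On the disc $|\omega-i\eta_0|<\eta_0$ we have $|\omega|^2<2\eta_0\eta$, so the subharmonic function $\ln|\omega^{2K}h|$ is at most $C$ there. Its mean over the circle $|\omega-i\eta_0|=\eta_0-r/2$ is at least $-C$. Hence the arc of this circle within distance $r/4$ of $ir/2$ contains a point $\omega_r$ with $\ln|h(\omega_r)|\ge-C/r$.

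By scaling, the harmonic measure of $\Delta_{2r}$ at $\omega_r$ has density at most $C/r$ on the whole boundary and at least $c/r$ on $[-r,r]$. The semicircle contributes at most $C\ln(1/r)\le C/r$ to the integral of $\ln|h|$. Therefore
$$-\frac Cr\le\ln|h(\omega_r)|\le\frac Cr+\frac Cr\int_{-2r}^{2r}\ln^+|h|-\frac cr\int_{-r}^r\ln^-|h|.\qquad∎$$

**Proposition 3.2.** *Suppose that $bu$ is a measure and that there is a family of rank $m$ for $u$. Let $V'$ be a neighborhood of the origin, small in terms of $Q$ and the family. Then either $u=0$ on $V'\cap W$, or the conclusions of Theorem 1.2(1) hold.*

*Proof.* **Step 1: holomorphic extension.** Let $\Theta_\sigma(z)=(\operatorname{Re}z,\operatorname{Im}z-\varphi(\operatorname{Re}z,\sigma))$, which is a local diffeomorphism. By (F1), for small $\omega$,
$$\Theta_\sigma(A_{q,v}(\omega))=(P,\eta R)$$
with $P$ and $R$ smooth up to $\eta=0$. At $\omega=0$ we have $\partial_\eta A=iZ_x\xi$, so $P=y$ and $R=(I+\varphi_x^2)\xi$. By (F2), the map $(y,v)\mapsto(P,R)$ is a local diffeomorphism.

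The inverse function theorem, with parameters $\sigma$ and $\omega$, now gives $\delta,c>0$ such that for $|q|,|v|<\delta$ and $\omega\in\Delta_\delta$,
$$|z-A_{q,v}(\omega)|<c\eta\quad\Longrightarrow\quad z=A_{(y',\sigma),v'}(\omega)\ \text{ for some }y',v'. \tag{3.1}$$
Thus $|u_s|\le Cs^{-N}$ on the balls in (3.1). On the balls of half the radius, the heat equation and Cauchy's estimates give $|\partial_s^ju_s|\le C_j\eta^{-2j}s^{-N}$. The union $G$ of these smaller balls is connected. By (1.2), $u_s$ converges locally uniformly on $G$ to a holomorphic function $U$. Moreover, with $K=2N+4$, the functions $h_s=u_s\circ A_{q,v}$ satisfy
$$|h_s(\omega)|\le C\eta^{-K}\quad\text{on }\Delta_\delta, \tag{3.2}$$
uniformly in $s,q,v$.

Put $h=U\circ A_{q,v}$, $f_s=u_s\circ Z|_\Sigma$ and $\Phi_\theta(q)=(x_{q,v}(\theta),\sigma)$. Then $h_s(\theta)=f_s(\Phi_\theta(q))$ for $|\theta|<\delta$. If $\delta$ is small, the $\Phi_\theta$ are diffeomorphisms into a fixed compact subset of $Q\cap\Sigma$, close to the identity in $C^1$, with $|\Phi_\theta(q)-q|\le C_0|\theta|$.

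**Step 2: absolute continuity.** Take $v=0$. By (3.2), the functions $F_s=(\delta^2-\omega^2)^Kh_s$ are uniformly bounded on the semicircle $|\omega|=\delta$. So $|F_s|^{1/2}$ is at most a constant plus the Poisson integral of its restriction to $[-\delta,\delta]$. The maximal theorem in $L^2$ yields
$$\int_{|\theta|<\delta/2}\ \sup_{0<\eta<\delta/2}|h_s(\theta+i\eta)|\,d\theta\le C+C\int_{|\theta|<\delta}|f_s(\Phi_\theta(q))|\,d\theta .$$
Integrate in $q$ and use Lemma 1.1(c) and Fatou's lemma. It follows that $\sup_\eta|h(\theta+i\eta)|$ is integrable in $(\theta,q)$.

Because (3.2) is uniform, the limits $s\to0$ and $\eta\to0$ commute in the sense of distributions in $(\theta,q)$. This follows by dominated convergence in the usual formula for the boundary value of a holomorphic function of tempered growth ([Hor, Section 3.1]). Hence, as $\eta\to0$, $h(\theta+i\eta)$ tends to the pullback of $bu$ by the submersion $(\theta,q)\mapsto\Phi_\theta(q)$.

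A distributional limit of functions dominated by one integrable function is integrable. So $bu$ is a locally integrable function $f$ on $\{|q|<\delta\}$. If $U\equiv0$, then $f=0$, and Lemma 1.1, applied in a smaller product of balls, shows that $u=0$ on $V'\cap W$.

**Step 3: the estimates.** Suppose that $U\not\equiv0$. We have
$$\partial_vA_{q,v}(i\eta)=\eta\,(iZ_x\xi_v+O(\eta)).$$
So for a fixed small $\eta_0$, the map $v\mapsto A_{q,v}(i\eta_0)$ parametrizes a maximally real submanifold of $G$, on which $U$ cannot vanish identically. Given $|q_0|<\delta$, we can therefore fix $v$ and a neighborhood $O$ of $q_0$ such that $|h_s(i\eta_0)|\ge c_1>0$ for $q\in O$ and small $s$.

Apply Lemma 3.1 to $h_s$ and integrate over $q$ in a ball $E\subset O$. By Lemma 1.1(c), $f_s\to f$ and $\ln^+|f_s|\to\ln^+|f|$ in $L^1$ near $q_0$. For small $O$ and $r$, Fatou's lemma along a subsequence gives
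$$\int_{-r}^r\!\int_E\ln^-|f\circ\Phi_\theta|\,dq\,d\theta\le C|E|+C\int_{-2r}^{2r}\!\int_E\ln^+|f\circ\Phi_\theta|\,dq\,d\theta. \tag{3.3}$$

Take $E=B(q,(1+C_0)r)$ with $q$ near $q_0$. Then $\Phi_\theta(E)\supset B(q,r)$ for $|\theta|\le r$. With $B^*=B(q,(1+3C_0)r)$ we get
$$\int_{B(q,r)}\ln^-|f|\le Cr^{d-1}+C\int_{B^*}\ln^+|f| .$$
By concavity, the last integral is at most $|B^*|\ln(1+C/|B^*|)\le Cr^{d-1}$. Compactness of $\overline{V'}\cap\Sigma$ now gives (1.3).

For (1.4), let $M(r)$ be the essential supremum of $|f|$ on $B(q_0,r)$. It is positive by (1.3). We may assume that $|f|\le1$ near $q_0$, since otherwise $\ln^-M\equiv0$. Fix a small $r$ and take $E=B(q_0,\epsilon)$ in (3.3). The last term vanishes, and we obtain
$$\int_\epsilon^r\ln^-M\big((1+C_0)\theta\big)\,d\theta\le C$$
with $C$ independent of $\epsilon$. Letting $\epsilon\to0$ proves (1.4). ∎

*Proof of Theorem 1.2, (1) and (2).* If $W$ is minimal, Lemma 2.3 gives an admissible disc of rank $m$. Then (1) follows from (2.2) and Proposition 3.2.

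For (2), use the discs $D_{q,v}$ of (2.2) with all small $\sigma\in\mathbb R^n$. Statement (3.1) remains valid, since it used only (F1) and (F2). For $\sigma\in\Gamma$ the discs lie in $Q\cap W$. So for each such $\sigma$, Lemma 1.1(b) shows that $u_s\circ A_{q,v}$ converges, uniformly in $(y,v,\omega)$, to a holomorphic function $h_{q,v}$ with continuous boundary values $u\circ D_{q,v}$.

Hence $u_s$ converges locally uniformly to a holomorphic function $U$ on the union $G$ of the balls in (3.1) with $\sigma\in\Gamma$. The set $G$ is connected, and it also contains the points $A_{q,v}(i\eta_0)$ with $\sigma\in\overline\Gamma$. If $U\equiv0$, then $h_{q,v}\equiv0$, and $u(q)=h_{q,v}(0)=0$ for all $q\in W$ with $|q|<\delta$.

Otherwise, let $q_0=(y_0,\sigma_0)\in\overline W$ with $|q_0|<\delta$. As in Step 3, choose $v$ so that $|h_{q,v}(i\eta_0)|\ge c_1$ for $q\in W$ near $q_0$. Subharmonicity of $\ln|h_{q,v}|$ gives
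$$\int_{\mathbb T}\ln^-|u\circ D_{q,v}|\,d\theta\le C+C\int_{\mathbb T}\ln^+|u\circ D_{q,v}|\,d\theta .$$
Fix $\sigma$ and integrate in $y$ over a small ball about $y_0$. By Lemma 2.1(b), each map $y\mapsto D_{q,v}(\theta)$ is a diffeomorphism into a slice $t=\mathrm{const}$, with Jacobian bounded above and below. So the right side is bounded independently of $\sigma$.

On the left, keep only small $\theta$. For these the slice is $t=\sigma$, and the image contains a fixed ball about $y_0$. This bounds the integral of $\ln^-|u(\cdot,\sigma)|$ over that ball, for all $\sigma\in\Gamma$ near $\sigma_0$. Compactness gives the uniform bound in (2), and Fatou's lemma gives the last assertion. ∎

## 4. Conclusion of the proof of Theorem 1.2

Let $S$ be invariant, of positive codimension, and through the origin. Since $X_j\in T_0S$, the projection of $S$ to the $t$-space is a submersion. After an orthogonal change of $x$ and $Z$ we may write
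$$S=\{x''=g(x',t)\},\qquad x'\in\mathbb R^k,\quad 0\le k<m,\quad g(0)=0,\quad g_{x'}(0)=0 .$$
Use $(y,t)=(x',t)$ as coordinates on $S$. Let $\mathcal Z(y,t)=Z(y,g(y,t),t)$, let $\mathcal Z'$ consist of its first $k$ components, and put $\mathcal J=\det\mathcal Z'_y$. Then $\mathcal J(0)=1$. If $k=0$, we set $\mathcal J=1$ and omit the integrals in $y$ below.

Let $L_j^S$ be the field on $S$ obtained by dropping the $x''$ components of $L_j$. For $t\in\overline\Gamma$ it is the restriction of $L_j$, so it annihilates $\mathcal Z$. Identity (a.1) of the Appendix, applied on $S$ to the constant function $1$, gives
$$\partial_{t_j}\int\psi\,\mathcal J\,dy=\int(L_j^S\psi)\,\mathcal J\,dy,\qquad t\in\Gamma, \tag{4.1}$$
for smooth $\psi$ with compact support in $y$.

Define a measure $u^\sharp$ by $\langle u^\sharp(\cdot,t),\psi\det Z_x\rangle=\int\psi|_S\,\mathcal J\,dy$. By (4.1) and (a.1) it is a solution in $W$. Its boundary value is a nonzero measure carried by $S\cap\Sigma$. Solutions of this kind are known from [BR] and [T].

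To obtain a smooth solution, we superpose Gaussian regularizations of this measure and exponentiate. Fix an integer $N\ge1$ and put $\alpha=N+k/2$. Since $\varphi_x(0)=0$, we can shrink the neighborhood so that
$$\big|\arg[Z(x,t)-Z(\tilde x,t)]^2\big|\le\frac{\pi}{6\alpha}\quad(x\neq\tilde x),\qquad|\arg\mathcal J|\le\frac\pi6, \tag{4.2}$$
where $[z]^2=\sum z_l^2$. Let $\chi(y)\ge0$ be a cutoff with small support, equal to $1$ near $0$, and set
$$f_\tau(z;t)=\int e^{-\tau[z-\mathcal Z(y,t)]^2}\chi(y)\,\mathcal J(y,t)\,dy,\qquad\tau>0.$$
By (4.1), for $t\in\Gamma$ we have $f_\tau(z;t)-f_\tau(z;0)=R_\tau(z,t)$, where
$$R_\tau(z,t)=\sum_jt_j\int_0^1\!\!\int e^{-\tau[z-\mathcal Z(y,\lambda t)]^2}(\mathcal JL_j^S\chi)(y,\lambda t)\,dy\,d\lambda .$$
This last expression is defined for all small $(z,t)$. There $\operatorname{Re}[z-\mathcal Z]^2$ is bounded below by a positive constant on the support of $d\chi$. So $R_\tau$ and all its derivatives are $O(e^{-c\tau})$.

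Off $S$, define
$$F_0(x,t)=\int_0^\infty\tau^{\alpha-1}f_\tau(Z(x,t);t)\,d\tau=c_\alpha\int\frac{\chi\,\mathcal J\,dy}{\big([Z(x,t)-\mathcal Z(y,t)]^2\big)^{\alpha}},\qquad c_\alpha>0 .$$
Let $\varrho=|x''-g(x',t)|$, which is comparable to the distance to $S$. The modulus of $[Z-\mathcal Z]^2$ is comparable to $|x'-y|^2+\varrho^2$. By (4.2), the argument of the integrand is at most $\pi/3$ in absolute value. Hence, near the origin,
$$\operatorname{Re}F_0\ge c\int\frac{\chi(y)\,dy}{(|x'-y|^2+\varrho^2)^{\alpha}}\ge c'\varrho^{-2N}.$$
Every derivative of $F_0$ is bounded by a power of $1/\varrho$.

Put $F=F_0-\int_0^\infty\tau^{\alpha-1}R_\tau(Z,t)\,d\tau$. The subtracted term is smooth near the origin. On $W\setminus S$,
$$F=\int_0^\infty\tau^{\alpha-1}f_\tau(Z;0)\,d\tau .$$
The integral converges locally uniformly and each $f_\tau(\cdot;0)$ is entire, so $L_jF=0$ there. Therefore $u=e^{-F}$, extended by $0$ on $S$, is smooth, is a solution in $W$, and vanishes exactly on $S$. Finally, $|u|\le C\exp(-c'\varrho^{-2N})\le\exp(-\operatorname{dist}(\cdot,S)^{-N})$ near the origin. ∎

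**Remark.** Theorem 1.2 also gives information without minimality. Let $u$ be a solution continuous up to $\Sigma$, and let $S$ be an invariant submanifold through the origin of least dimension. By Lemma 1.1(b), $u|_S$ is a solution in $S\cap W$ of the system with first integrals $\mathcal Z'$. For $k\ge1$ this system is minimal, and for $k=0$ the restriction is constant. So if (1.4) fails at $q=0$, then $u$ vanishes on $S\cap W$ near the origin.

## 5. Uniqueness on open orbits

A *hypo-analytic structure* on a manifold $\mathcal M$ of dimension $m+n$ is a maximal atlas of smooth maps $Z$ into $\mathbb C^m$, called charts, with $dZ_1\wedge\dots\wedge dZ_m\ne0$. Any two charts are required to differ, near each common point, by a local biholomorphism ([BCT], [T]). Real analytic involutive systems, generic CR submanifolds, and systems with globally defined first integrals carry such structures.

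Let $\mathcal V$ be the bundle of complex vectors that annihilate the charts. Two points of an open set $\Omega$ lie in the same *orbit* of $\Omega$ if they are joined in $\Omega$ by a chain of integral curves of real parts of sections of $\mathcal V$.

Suppose that near $p\in\mathcal M$ we are in the situation of Section 1, with $p$ the origin, $Z$ a chart, and $V\cap W\subset\Omega$. Fix $e\in\Gamma$, and let $\gamma$ be the integral curve of $\sum e_jX_j$ with $\gamma(0)=p$. Let $\mathcal O$ be the orbit of $\Omega$ containing $\gamma(\lambda)$ for small $\lambda>0$.

**Theorem 5.1.** *Assume that $\mathcal O$ is open. Let $u$ be a distribution solution on $\Omega$ whose boundary value near $p$ exists and is a measure. Then either $u=0$ on $\mathcal O$, or the conclusions of Theorem 1.2(1) hold in some neighborhood $V'$ of $p$.*

The proof adds variables to which $u$ extends, until the brackets span the tangent space. This plays the role of the deformations in [J]. At points of $\Omega$ we use Sections 1 and 2 in coordinates centered at the point, with $\Gamma=\Lambda=\mathbb R^n$.

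An *enlargement* at $q\in\Omega$ is a pair $\mathcal E=(Z',u')$ defined near $(q,0)$ in $\mathcal M\times\mathbb R^l_w$, for some $l\ge0$. Here $Z'$ is a smooth map into $\mathbb C^m$ with $Z'(\cdot,0)$ a chart. The distribution $u'$ is a solution of the system with first integrals $Z'$, and its trace on $w=0$ is $u$.

Let $\mathfrak g'$ be the Lie algebra generated by the real parts of the fields annihilating $Z'$. Let $\mathcal F_q(\mathcal E)\subset T_q\mathcal M$ consist of the values at $(q,0)$ of those elements of $\mathfrak g'$ that annihilate $w$. This space contains $\operatorname{Re}\mathcal V_q$. Since $\mathfrak g'$ contains fields with arbitrary $w$-components, the codimension of $\mathcal F_q(\mathcal E)$ in $T_q\mathcal M$ equals the codimension of $\mathfrak g'$ at $(q,0)$. Put
$$\kappa(q)=\min_{\mathcal E}\operatorname{codim}\mathcal F_q(\mathcal E).$$
An enlargement at $q$ is also one at nearby points, so $\kappa$ is upper semicontinuous.

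**Lemma 5.2.** *(a) If there is a family of rank $\nu$ for $u$ at $q\in\Omega$, then $\kappa(q)\le m-\nu$.*

*(b) Let $D$ be an admissible disc at $p$ or at a point of $\Omega$, with $q_0=D(\pi)\in W$. Then at $D(0)$ there is a family for $u$ of rank at least $m-\kappa(q_0)$.*

*(c) For any two enlargements at $q$, we have $\kappa(q)\le\operatorname{codim}\big(\mathcal F_q(\mathcal E_1)+\mathcal F_q(\mathcal E_2)\big)$.*

*Proof.* (a) Put $Z'(y,\sigma,v,w)=A_{(y,\sigma),v}(iw^2)$, with new variables $(v,w)\in\mathbb R^{\nu}\times\mathbb R$. At $w=0$ this equals $Z(y,\sigma)$. Let $P_k$ be the vector fields in $y$ with $P_kZ'_l=\delta_{kl}$. Then $\partial_s(u_s\circ Z')=\sum P_k^2(u_s\circ Z')$.

Integrating by parts and using (F3), we see that (1.2) applies to $\int(u_s\circ Z')\psi(y)\,dy$ for every test function $\psi$. So $u_s\circ Z'$ converges as a distribution in $y$, uniformly in the other variables. The limit $u'$ is a solution with trace $u$, and $(Z',u')$ is an enlargement.

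Since $\partial_wZ'=2iwZ_x\xi+O(w^3)$, the enlarged system contains fields
$$L_w=\partial_w-2iw\,\xi\cdot\partial_y+O(w^3),\qquad L_{v_i}=\partial_{v_i}+O(w^2).$$
At $w=0$ we get $[X_{v_i},[X_w,Y_w]]=-2\,\xi_{v_i}\cdot\partial_y$. By (F2) these are $\nu$ independent vectors in the $y$-space. So $\mathfrak g'$ has codimension at most $m-\nu$.

(b) Let $Z$ be the chart (1.1) at $D(0)$, and let $(Z',u')$ be an enlargement at $q_0=(x_0,t_0)$ realizing $\kappa(q_0)$. Because the structure is hypo-analytic, we can compose $Z'$ with a biholomorphism to obtain $Z'(\cdot,0)=Z$. Taking $\operatorname{Re}Z'$ as the variable $x$, we have $Z'=x+i\varphi'(x,t,w)$ with $\varphi'(x,t,0)=\varphi(x,t)$. Cutting off $\varphi'-\varphi$ away from $q_0$, we regard $Z'$ as defined near $D(\mathbb T)\times\{0\}$, with $\|\varphi'_x\|<1/4$.

We claim that $|u_s\circ Z'|\le Cs^{-N}$ near $(q_0,0)$. In the notation of the Appendix, (a.3) gives $u_s(z)=u_s(z;t_0)+O(e^{-c/s})$ for $z$ near $Z(q_0)$. Replace $\chi$ in (a.2) by a cutoff with small support, equal to $1$ near $x_0$. For $z$ close enough to $Z(q_0)$, this changes $u_s(z;t_0)$ by $O(e^{-c/s})$. The resulting functions are the approximants of Lemma 1.1 for $u'$ at $(q_0,0)$, so the claim follows from Lemma 1.1(a).

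Choose an open neighborhood $O$ of $(q_0,0)$ on which this bound holds, the cutoff of $\varphi'-\varphi$ has no effect, and $\operatorname{codim}\mathfrak g'\le\kappa(q_0)$. Let $J$ be a short open arc about $\pi$ with $D(\overline J)\times\{0\}\subset O$. Consider the discs $D'$ for $Z'$ whose control equals that of $(D,0)$ off $J$ and which satisfy
$$D'(0)=0,\qquad D'(\overline J)\subset O,\qquad D'(\mathbb T\setminus J)\subset Q\times\{0\}.$$
This class contains $(D,0)$ and is stable under small changes of the control supported in $J$.

Choose $D'$ in the class with the largest rank $\nu$ on $J$. Lemma 2.2(b), with $\beta$ supported in $J$, gives a submanifold of codimension $m-\nu$ through $D'(\pi)\in O$ to which $\mathfrak g'$ is tangent. Hence $m-\nu\le\kappa(q_0)$.

Now perturb $D'$ as in (2.2), with $\sigma\in\Lambda\times\{0\}$. The perturbed discs lie in $O$ over $\overline J$. Elsewhere they have $w=0$ and lie in a compact subset of $Q\cap\{t\in T\}$. Their images under $Z'$ thus form a family of rank $\nu$ for $u$.

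(c) Normalize $\mathcal E_i=(Z^i,u^i)$ so that $Z^i(\cdot,0)=Z$. Let $b(\lambda)=e^{-1/\lambda}$ for $\lambda>0$ and $b(\lambda)=0$ otherwise. Put
$$Z^*(\cdot,w_1,w_2,\lambda)=Z^1(\cdot,b(\lambda)w_1)+Z^2(\cdot,b(-\lambda)w_2)-Z,$$
and define $u^*$ from $u^1,u^2,u$ by the same formula. For $\lambda>0$ this pair is the pullback of $\mathcal E_1$ by a submersion, and for $\lambda<0$ it is a pullback of $\mathcal E_2$. Since $u^*$ depends smoothly on the new variables, it is a solution across $\lambda=0$. So $(Z^*,u^*)$ is an enlargement.

Apply Lemma 2.3 to $Z^*$ at $(q,0)$, obtaining a rank $\nu$ and an invariant submanifold $S^*$. By (2.2), there is a family of rank $\nu$ for $u^*$. The enlargement of $(Z^*,u^*)$ constructed in (a) is also an enlargement of $(Z,u)$. Thus $\kappa(q)\le m-\nu$.

Along the segment $\{(q,0,0,\lambda)\}$ we have $\partial_\lambda Z^*=0$, so this segment lies in $S^*$ for small $\lambda$. At its points, $TS^*$ contains $\mathcal F_q(\mathcal E_1)$ if $\lambda>0$ and $\mathcal F_q(\mathcal E_2)$ if $\lambda<0$. Letting $\lambda\to0$, we find that both spaces lie in $T_{(q,0)}S^*\cap T_q\mathcal M$. This intersection has codimension $m-\nu$ in $T_q\mathcal M$, which proves (c). ∎

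*Proof of Theorem 5.1.* Let $q\in\Omega$, and let $S$ be given by Lemma 2.3 at $q$. By Lemma 5.2(a) and (b), $\kappa(q)\le\kappa(q_0)$ for $q_0\in S$. Semicontinuity gives equality for $q_0$ near $q$. Every integral curve through $q$ of the real part of a section of $\mathcal V$ lies locally in $S$. So $\kappa$ is locally constant along such curves, and it has a constant value $\kappa_0$ on $\mathcal O$.

Let $\mathcal E$ realize $\kappa_0$ at $q\in\mathcal O$. Since $\mathcal O$ is open, $\mathcal F(\mathcal E)$ has constant codimension $\kappa_0$ near $q$. It is spanned by a Lie algebra of vector fields, so it is an involutive subbundle. By Lemma 5.2(c), these subbundles agree on overlaps. They define a foliation of $\mathcal O$ whose leaves are tangent to $\operatorname{Re}\mathcal V$. As $\mathcal O$ is a single orbit, it is a single leaf, and so $\kappa_0=0$.

Finally, apply Lemma 2.3 at $p$. The invariant submanifold contains an initial arc of $\gamma$, so some admissible disc has $D(\pi)\in\mathcal O\cap W$. Lemma 5.2(b) gives a family of rank $m$ at $p$, and Proposition 3.2 applies. If $u=0$ on $V'\cap W$, then $u=0$ on $\mathcal O$, because the support of a distribution solution of a locally integrable system is a union of orbits ([T, Chapter II]). ∎

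## 6. Examples

The first example shows that (1.3) and (1.4) cannot be improved.

**Example 6.1.** Let $n=1$, $\Gamma=(0,\infty)$ and $Z_k=x_k+it^k$ for $1\le k\le m$. The brackets span the tangent space, so $W$ is minimal. Given $0\le g\in L^1(\mathbb R)$, let $h$ be the outer function on the upper half plane with boundary modulus $e^{-g}$, and put $u=h(Z_1)$. Then $\ln|bu(x)|=-g(x_1)$.

At $q=0$, the left side of (1.3) is at least $cr^{m-1}\int_{-r/2}^{r/2}g$, and the last factor can tend to zero arbitrarily slowly. If $g$ is even and decreasing in $|x_1|$, the integrand of (1.4) equals $g(r)$ almost everywhere.

The other two examples rest on the device, familiar from [C], of cutting off one exponential where another dominates it. For small $z=x+iy$ with $y\ge0$, let
$$E(z)=\exp\big(-(z/i)^{-1/2}\big),\qquad G(z)=E(z)\exp(-iz^{-3}).$$
Then $e^{-|z|^{-1/2}}\le|E|\le e^{-|2z|^{-1/2}}$, and
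$$-4y/x^4\le\ln|G/E|\le-2y/x^4\qquad\text{for }0\le y\le2x^2. \tag{6.1}$$
Take $\chi\in C^\infty(\mathbb R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$$F=\chi(y/x^2)\,G+\big(1-\chi(y/x^4)\big)E^2,$$
with $F=E^2$ on $x=0$. Differentiation costs only powers of $1/|z|$. So $F$ is smooth for $y\ge0$ and flat at $0$, and $F=G$ for $y\le x^4$.

The derivative $F_{\bar z}$ is supported in the two horns $x^4\le y\le2x^4$ and $x^2\le y\le2x^2$. By (6.1), $F=G(1+\epsilon)$ on the first and $F=E^2(1+\epsilon)$ on the second, where $\epsilon$ and all its derivatives are $O(|z|^N)$ for every $N$. The logarithmic derivatives of $G$ and $E^2$ have sizes $|z|^{-4}$ and $|z|^{-3/2}$. It follows that
$$F_{\bar z}=cF=\mu F_z, \tag{6.2}$$
where $c$ and $\mu$ are smooth near $0\in\mathbb C$, supported in the horns, and flat at $0$.

**Example 6.2** (zero order terms and nonintegrable fields). Let $Z=x+i(t-x)^2$ and $L=\partial_t-(Z_t/Z_x)\partial_x$. This is a real analytic field of Mizohata type, and $X$ and $[X,Y]$ span the plane at the origin. For $t\ge0$ define
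$$u=F\circ Z\ \text{ if }t\ge x,\qquad u=G\circ Z\ \text{ if }0\le t\le x.$$
The two formulas agree near $\{t=x>0\}$, and in the second region $0\le\operatorname{Im}Z\le x^2$. So $u$ is smooth up to $t=0$. By (6.1), $|u(x,0)|\le e^{-2/x^2}$ for $x>0$. Hence the integral condition in (0.1) holds, although $u(0,t)\ne0$ for $t>0$.

By (6.2), $Lu=\tilde c\,u=\tilde b\,u_x$, where
$$\tilde c=c(Z)\,L\bar Z,\qquad\tilde b=\frac{\mu(Z)\,L\bar Z}{Z_x+\mu(Z)\bar Z_x}\qquad\text{for }t\ge x,$$
and $\tilde c=\tilde b=0$ for $t\le x$. Both coefficients are smooth, being flat along $t=x$.

So strong uniqueness fails for the equation $Lu=\tilde cu$. It also fails for the vector field $L-\tilde b\,\partial_x$, which has the same Taylor series at the origin as $L$. Unlike Cohen's field, this one is of finite type.

**Example 6.3** (Theorem 5.1 fails under local integrability alone). Let $\beta(t)$ be smooth, with $0\le\beta\le1$, $\beta(0)=1$ and $\beta=0$ for $t\ge1$. Let $b(t)=e^{-1/(t-2)}$ for $t>2$ and $b(t)=0$ otherwise. We work on $(-r,r)\times(-1,2+r)$ with $r$ small.

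For $t<2$, let $L=\partial_t+a\partial_x$ annihilate $x+ix^2\beta(t)$, and put $u=G(x+ix^2\beta(t))$, with $u=0$ on $x=0$. For $t>1$, put $z=x+ib(t)$ and
$$L=\partial_t-ib'(t)\,\frac{1-\mu(z)}{1+\mu(z)}\,\partial_x,\qquad u=F(z).$$
On $1<t<2$ both definitions give $L=\partial_t$ and $u=G(x)$. Thus $u$ is smooth, and $Lu=0$ by (6.2).

The field $L$ is locally integrable everywhere. For $t>1$, a first integral is $w(x+ib(t))$, where $w$ is a local solution of the Beltrami equation $w_{\bar z}=\mu w_z$ with $w_z\neq0$. The integral curve of $X$ from the origin is the $t$-axis, and $L$ is elliptic for $t>2$. So the orbit of $\{t>0\}$ containing this curve is open, and $u$ does not vanish identically on it. Nevertheless $|u(x,0)|\le e^{-2/x^2}$.

## Appendix

*Proof of Lemma 1.1.* We follow [BT]. Apart from a translation, only the bound $\|\varphi_x\|<1/4$ in (1.1) is used. The form $dZ_1\wedge\dots\wedge dZ_m$ is closed, so $\partial_{t_j}\det Z_x+\sum_k\partial_{x_k}(a_{kj}\det Z_x)=0$. Hence, for $\psi(x,t)$ with compact support in $x$,
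$$\partial_{t_j}\langle u,\psi\det Z_x\rangle=\langle L_ju,\psi\det Z_x\rangle+\langle u,(L_j\psi)\det Z_x\rangle, \tag{a.1}$$
where the pairing is in $x$. Take a cutoff $\chi(x)$ equal to $1$ near $0$, and set
$$u_s(z;t)=(4\pi s)^{-m/2}\big\langle u(\cdot,t),\,e^{-[z-Z(\cdot,t)]^2/4s}\chi\det Z_x(\cdot,t)\big\rangle. \tag{a.2}$$
These functions are entire in $z$ and satisfy the heat equation.

We have $\operatorname{Re}[Z(x,t)-Z(y,t)]^2\ge\frac{15}{16}|x-y|^2$. So there is $\rho>0$, independent of $u$, such that $\operatorname{Re}[z-Z(y,t)]^2$ is bounded below by a positive constant for $|z|,|t|\le\rho$ and $y\in\operatorname{supp}d\chi$. By the Banach–Steinhaus theorem, the distributions $u(\cdot,t)$ are equicontinuous for $t$ in a compact subset of $T$.

Fix $t_*\in\Gamma$ with $|t_*|<\rho$, and put $u_s=u_s(\cdot;t_*)$. Integrating (a.1) along the segment from $t_*$ to $t$ gives
$$u_s(z;t)-u_s(z)=O(e^{-c/s}), \tag{a.3}$$
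uniformly for $|z|\le\rho$ and for $t$ in compact subsets of $T\cap\{|t|<\rho\}$.

Let $Q$ be a product of balls on which $|Z|<\rho$, $|t|<\rho$ and $\chi=1$. By (a.3), it suffices to prove (a), (b) and (c) for $u_s(Z(x,t);t)$. Part (a) follows from equicontinuity. The operator $u(\cdot,t)\mapsto u_s(Z(\cdot,t);t)$ has a kernel bounded by $Cs^{-m/2}e^{-|x-y|^2/5s}$. It converges to multiplication by $\chi$ on distributions, on continuous functions and on $L^1$ ([BT], [T, Chapter II], [HM]). These two facts give (b) and (c). If $bu=0$, then $u_s(\cdot;0)=0$, so $u=0$ on $Q\cap W$ by (a.3) and (b). ∎

*Proof of Lemma 2.1.* Use normalized measure on $\mathbb T$. Let $g$ be a real matrix function in the Sobolev space $H^k$, $k\ge1$, with $\|g\|_\infty\le1/4$. Leibniz's rule and interpolation give
$$\|(gy)^{(k)}\|_2\le\tfrac13\|y^{(k)}\|_2+C\|y\|_2 .$$
So for small $\epsilon$, multiplication by $g$ has norm at most $1/2$ with respect to the norm $\|y\|_2+\epsilon\|y^{(k)}\|_2$, while $\mathcal H$ has norm $1$. Therefore $y\mapsto y+\mathcal H(gy)$ is invertible on $L^2$ and on $H^k$. The same holds for $\alpha\mapsto\alpha-\mathcal H(\alpha g)$ on row vectors. We apply this to $g=\varphi_x\circ D$.

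(a) Write $\lambda=\ell(I+ig)^{-1}$ and $\alpha=\operatorname{Re}\lambda$. The vector $\ell$ is real exactly when $\operatorname{Im}\lambda=-\alpha g$. In that case $\lambda$ is extendible exactly when $\alpha-\mathcal H(\alpha g)$ is a constant $c$. So $\dim\mathcal L(D)=m$ and $\|\alpha\|_2\le\frac43|c|$. The mean value $\lambda_0$ of $\lambda$ satisfies
$$\operatorname{Re}\lambda_0=c,\qquad|\operatorname{Im}\lambda_0|\le\tfrac13|\operatorname{Re}\lambda_0|. \tag{a.4}$$
Suppose that $\ell(\theta_0)=0$. Then $\ell(\theta)\cot\frac{\theta-\theta_0}2$ also belongs to $\mathcal L(D)$, and the corresponding mean value is $-i\lambda_0$. Both $\lambda_0$ and $-i\lambda_0$ satisfy the inequality in (a.4), so $c=0$ and $\ell=0$.

(b) Discs are the solutions of Bishop's equation $x+\mathcal H\varphi(x,t)=c$, with $c\in\mathbb R^m$. The implicit function theorem in $H^1$ solves it for $(c,v)$ near the given values.

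These solutions are smooth. Indeed, if $x\in H^k$, then $x'+\mathcal H(\varphi_xx')=-\mathcal H(\varphi_tt')\in H^k$, and so $x'\in H^k$. The implicit function theorem in each $H^k$, applied at each member of the family, then shows that the family is smooth in all variables.

For a variation of $c$ alone we have $\dot t=0$, so $\ell\dot x$ is real and extendible by (2.1), hence constant. By (a), if $\dot x$ vanishes at one point then it vanishes identically, and then $\dot c=0$. Thus $c\mapsto x(\theta)$ is a local diffeomorphism for every $\theta$. We may therefore use $y=x(0)$ as a parameter in place of $c$. ∎
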